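\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniqueness and $L^1$-stability of fronts with subshocks for conservation laws with saturating diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of entropy solutions of $\partial_tu=\dive A(u,\nabla u)$, in any dimension, for every bounded Lipschitz flux which is monotone in the gradient. This includes the Kurganov--Rosenau equation $\partial_tu+\partial_xf(u)=\partial_xQ(\partial_xu)$. On the line and on cylinders, we then show that its travelling fronts, continuous or not, are asymptotically stable in $L^1$ under bounded integrable perturbations of any size, as was observed numerically on the line by Goodman, Kurganov and Rosenau.
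\end{abstract}

\section{Introduction}

This paper is about convection-diffusion equations whose flux remains bounded at large gradients:
\begin{equation}\label{eq}
\partial_tu=\dive A(u,\nabla u),\qquad t>0,\quad x\in\Omega=\R^k\times\T^{d-k},
\end{equation}
where $\T=\R/\mathbb Z$ and $0\le k\le d$. The flux $A:\R\times\R^d\to\R^d$ satisfies:
\begin{itemize}
\item[(H1)] $A$ is bounded and Lipschitz on $[-M,M]\times\R^d$ for every $M$;
\item[(H2)] $(A(\xi,p)-A(\xi,q))\cdot(p-q)\ge0$ for all $\xi,p,q$.
\end{itemize}
The main example is the model of Kurganov and Rosenau \cite{KR},
\begin{equation}\label{KR}
\partial_tu+\dive f(u)=\dive Q(\nabla u),\qquad\text{typically }Q(p)=\frac p{\sqrt{1+|p|^2}}.
\end{equation}
Another is the relativistic flux $|\xi|p/\sqrt{\xi^2+|p|^2}$, with or without a convection term.

For linear diffusion, the large time behaviour of front-like solutions is described by a theorem of Freist\"uhler and Serre.

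\begin{theorem}[\cite{FS}]\label{thFS}
Let $f\in C^2(\R)$ and let $U(x-\sigma t)$ be a travelling wave of $\partial_tu+\partial_xf(u)=\partial_x^2u$ with distinct limits $u_\pm$ at $\pm\infty$. If $u_0$ is bounded and $u_0-U\in L^1(\R)$, then
$$\lim_{t\to\infty}\|u(t)-U(\cdot-\sigma t+s)\|_1=0,\qquad s=\frac1{u_+-u_-}\int_\R(u_0-U).$$
\end{theorem}

This result has three ingredients. The equation generates an order-preserving contraction semigroup in $L^1$. Solutions lying between two translates of $U$ converge, by an argument going back to Osher and Ralston \cite{OR}. Finally, the $L^1$-stability of constants removes the values which are not between $u_-$ and $u_+$. See \cite{Serre} for a survey and \cite{DK} for cylinders.

Saturation changes the picture. Kurganov and Rosenau \cite{KR} found that, above a critical amplitude, the fronts of \eqref{KR} contain a discontinuity, called a \emph{subshock}. Goodman, Kurganov and Rosenau \cite{GKR} proved that some large smooth data break down in finite time. They also observed numerically that both the continuous and the discontinuous fronts attract wide classes of data. This raises two questions. Is the Cauchy problem well posed after breakdown? And does Theorem~\ref{thFS} hold for the resulting solutions?

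To our knowledge, only partial answers are available. For $d=1$, Rykov \cite{Rykov} constructed generalized solutions, but obtained uniqueness only in a narrower class of piecewise smooth functions. The stability results of \cite{FGS,FoS} concern smooth steady states on a bounded interval. For saturating diffusion without convection there is an extensive theory, due in particular to Bertsch and Dal Passo \cite{BDP} and to Andreu, Caselles and Maz\'on \cite{ACM}. The latter treats fluxes which derive from a Lagrangian, under structural conditions on its recession function.

We answer both questions positively. Initial data are taken in
$$\mathcal X=\Big\{u_0\in L^\infty(\Omega):\ \lim_{h\to0}\|u_0(\cdot+h)-u_0\|_1=0\Big\}.$$
This space contains $L^1\cap L^\infty$ and every bounded function with finite total variation $\TV(u_0)=|Du_0|(\Omega)$.

\begin{definition}
A bounded function $u$ is an \emph{entropy solution} with datum $u_0\in\mathcal X$ if $u-u_0\in C([0,\infty);L^1(\Omega))$, $u(0)=u_0$, and there is a bounded vector field $z(t,x)$ such that, for every convex $\eta\in C^2(\R)$ and every $p\in\R^d$,
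\begin{multline}\label{entropy}
\partial_t\eta(u)-\dive\Big(\eta'(u)z-\int_0^u\eta''(\xi)A(\xi,p)\,d\xi\Big)\\
+\eta''(u)\big(z-A(u,p)\big)\cdot p\le0\qquad\text{in }\mathcal D'((0,\infty)\times\Omega).
\end{multline}
\end{definition}

The choice $\eta(\xi)=\pm\xi$ gives $\partial_tu=\dive z$. For a smooth solution and $z=A(u,\nabla u)$, the left side of \eqref{entropy} equals
\begin{equation}\label{smooth}
-\eta''(u)\big(A(u,\nabla u)-A(u,p)\big)\cdot(\nabla u-p),
\end{equation}
which is nonpositive by (H2). If $A=-f(\xi)$ and $z=-f(u)$, then \eqref{entropy} is the usual entropy condition \cite{Kruzkov}. No $BV$ regularity is required of $u$.

\begin{theorem}\label{thWP}
Assume \emph{(H1)} and \emph{(H2)}. Every $u_0\in\mathcal X$ is the datum of a unique entropy solution $u(t)=S^tu_0$. For $u_0,\tilde u_0\in\mathcal X$,
\begin{equation}\label{contr}
\int_\Omega(S^tu_0-S^t\tilde u_0)^+\le\int_\Omega(u_0-\tilde u_0)^+,
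\end{equation}
and $\int(S^tu_0-S^t\tilde u_0)$ is constant if $u_0-\tilde u_0\in L^1$.

If $\TV(u_0)<\infty$, then $\TV(u(t))\le\TV(u_0)$ and $z=A(u,\nabla u)$ a.e., where $\nabla u$ is the absolutely continuous part of $D_xu$. In this case the solution $v^\eps$ obtained by adding $\eps\Delta$ to \eqref{eq}, with the same datum, satisfies
$$\|v^\eps(t)-u(t)\|_1\le C_d\sqrt{\eps t}\,\TV(u_0).$$
\end{theorem}

For the fronts we take $\Omega=\R\times\T^{d-1}$, which is the line when $d=1$, and we add a hypothesis:
\begin{itemize}
\item[(H3)] for some open interval $J$, $A$ is $C^2$ on $J\times\R^d$, and $\partial_pA(\xi,p)\theta\cdot\theta>0$ there for all $\theta\ne0$.
\end{itemize}
For $f\in C^2$ this holds with $J=\R$ in the model case \eqref{KR}, and with $J=(0,\infty)$ for the relativistic flux. Fix $u_-<u_+$ in $J$; the opposite order follows by the reflection $x_1\mapsto-x_1$. Put $I=(u_-,u_+)$, $f_1(\xi)=-A_1(\xi,0)$ and $\sigma=(f_1(u_+)-f_1(u_-))/|I|$. We assume Oleinik's condition
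\begin{equation}\label{oleinik}
g(\xi):=f_1(\xi)-f_1(u_-)-\sigma(\xi-u_-)>0\qquad(\xi\in I).
\end{equation}
The \emph{saturation level} is $a(\xi)=\sup_{r}A_1(\xi,re_1)-A_1(\xi,0)$; it equals $1$ in the model case. Section~\ref{secfront} associates with these data an increasing profile $U$ joining $u_-$ to $u_+$. It jumps across every interval of values on which $g\ge a$.

\begin{theorem}\label{thStab}
Let $\Omega=\R\times\T^{d-1}$, and assume \emph{(H1)--(H3)} and \eqref{oleinik}. Then $U(x_1-\sigma t)$ is an entropy solution. Let $u_0$ take its values in a compact subset of $J$, with $u_0-U\in L^1(\Omega)$, and set
$$s=\frac1{|I|}\int_\Omega(u_0-U),\qquad e(t)=\|S^tu_0-U(x_1-\sigma t+s)\|_1 .$$
\begin{itemize}
\item[(i)] $e(t)$ decreases to $0$ as $t\to\infty$.
\item[(ii)] Suppose that $d=1$ and $\omega:=\sup_I(g-a)>0$. If the solution is continuous on $[t_1,t_2]\times\R$, then $t_2-t_1\le2e(t_1)/\omega$.
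\end{itemize}
\end{theorem}

There is no smallness or convexity assumption, and the end states may be sonic. The value of $s$ is imposed by conservation of mass. Part (ii) shows that above the critical amplitude \emph{every} such solution loses continuity in finite time. For the Burgers flux in the model case, this happens when the amplitude exceeds $2\sqrt2$.

Inequality \eqref{entropy} is a local form of Minty's device \cite{Minty}, in the spirit of B\'enilan's integral solutions \cite{Benilan}. It is linear in $z$, so it survives weak limits. It is also strong enough to compare $u$ with a viscous solution, by the doubling of variables of Kru\v zkov \cite{Kruzkov} and Kuznetsov \cite{Kuznetsov}. For Theorem~\ref{thStab}, the difficulty is that neither parabolic smoothing nor a strong maximum principle is available at a subshock. We use instead an entropy obtained by integrating Kru\v zkov entropies along an ordered family of stationary solutions, a construction used by Le Blanc \cite{LeBlanc} for periodic fluxes. Here the family consists of the translates of the front, and the dissipation controls the gradient of the local shift in $L^1$, uniformly in the added viscosity.

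Section~\ref{secfront} constructs the profiles. Section~\ref{secsemi} proves Theorem~\ref{thWP} and two estimates on the semigroup, one near constants and one near fronts. Section~\ref{secproof} deduces Theorem~\ref{thStab}, and Section~\ref{secpersp} lists some remaining questions.

\section{Existence of the fronts}\label{secfront}

Assume (H1)--(H3) and \eqref{oleinik}. Passing to the frame $x_1-\sigma t$ amounts to adding $(f_1(u_-)+\sigma(\xi-u_-))e_1$ to $A$, and the same expression at $\xi=u$ to $z$. This preserves the hypotheses and the definition of entropy solutions. Whenever fronts are discussed, we therefore assume
$$\sigma=0,\qquad A_1(\xi,0)=-g(\xi).$$

For $0\le\eps\le1$ and $\xi\in I$, the function $r\mapsto A_1(\xi,re_1)+\eps r$ is strictly increasing, and negative at $0$. Let $P_\eps(\xi)$ be its zero, or $+\infty$ if there is none. The latter occurs exactly when $\eps=0$ and $g(\xi)\ge a(\xi)$. Fix $\xi_0\in I$ and set
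$$y_\eps=\frac1{P_\eps},\qquad X_\eps(\xi)=\int_{\xi_0}^\xi y_\eps,\qquad U_\eps(x)=\sup\{\xi\in I:X_\eps(\xi)\le x\}.$$
We write $X=X_0$. The front is $U=U_0$.

\begin{lemma}\label{profiles}
\begin{itemize}
\item[(i)] $X(\xi)\to\pm\infty$ as $\xi\to u_\pm$. Moreover $y_\eps\le y_1$, $|X|\le|X_\eps|$, and $X_\eps\to X$ locally uniformly in $I$ as $\eps\to0$.
\item[(ii)] For $\eps>0$, $U_\eps=X_\eps^{-1}$ is a $C^1$ diffeomorphism of $\R$ onto $I$ with bounded derivative, and $A_1(U_\eps,U_\eps'e_1)+\eps U_\eps'=0$.
\item[(iii)] Let $U$ be continuous at $x$. If $X(\xi_n)\to x$, then $\xi_n\to U(x)$. Also $U_\eps(x)\to U(x)$ as $\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r>0$, the inequalities $P_\eps(\xi)>r$ and $P_\eps(\xi)<r$ mean that $A_1(\xi,re_1)+\eps r$ is negative, respectively positive. Both conditions are open. Hence $y_\eps(\xi)$ is continuous on $[0,1]\times I$, and it is clearly nondecreasing in $\eps$. By (H3) there is $c>0$ with $A_1(\xi,re_1)\ge-g(\xi)+cr$ on $\bar I\times[0,1]$. Near $u_\pm$ we thus have $P_0\le g/c\le C|\xi-u_\pm|$, so that $X$ diverges. This proves (i). Point (ii) follows because $0<P_\eps\le g/\eps$.

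We have $U(x')\le\xi$ if $x'<X(\xi)$, and $U(x')\ge\xi$ if $x'\ge X(\xi)$. This gives the first part of (iii). Finally $|X(U_\eps(x))|\le|x|$, so $U_\eps(x)$ stays in a compact subset of $I$, and $X(U_\eps(x))\to x$ by (i).
\end{proof}

\section{The entropy semigroup}\label{secsemi}

\subsection{Existence and uniqueness}

In this subsection only (H1) and (H2) are assumed. All solutions will be bounded, so after truncating $\xi$ we may suppose that $A$ is bounded and $L$-Lipschitz. Let $\rho_h$ be a standard mollifier of radius $h$, periodized in the periodic variables. For $0<\eps\le1$ we consider
\begin{equation}\label{visc}
\partial_tv=\dive Z,\qquad Z=A(v,\nabla v)+\eps\nabla v,\qquad v(0)=v_0\in\mathcal X.
\end{equation}
The function $W=\rho_h*v_0$ has its first and second derivatives in $L^1\cap L^\infty$, and $\|W-v_0\|_1\to0$ as $h\to0$. We look for $v$ with $v-W\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T$. This class does not depend on $h$, and in it the chain rule gives, for $\eta\in C^2$,
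\begin{equation}\label{chain}
\partial_t\eta(v)-\dive(\eta'(v)Z)+\eta''(v)Z\cdot\nabla v=0
\end{equation}
whenever $v$ is bounded. The next lemma is classical.

\begin{lemma}\label{lemvisc}
Problem \eqref{visc} has a unique solution. It satisfies $\inf v_0\le v\le\sup v_0$ and $v-v_0\in C([0,\infty);L^1)$, and any two solutions satisfy \eqref{contr}. If $\TV(v_0)<\infty$, then, with $C$ independent of $\eps$,
\begin{equation}\label{BV}
\TV(v(t))\le\TV(v_0),\qquad\|v(t+\tau)-v(t)\|_1\le C(\sqrt\tau+\tau)\TV(v_0).
\end{equation}
\end{lemma}

\begin{proof}
Given $\hat v\in W+C([0,T];L^2)$, the equation with flux $A(\hat v,\nabla v)+\eps\nabla v$ is solved by the theory of monotone operators \cite[Ch.~2]{Lions}. The energy estimate
$$\|(v_1-v_2)(t)\|_2^2\le\frac{L^2}{2\eps}\int_0^t\|\hat v_1-\hat v_2\|_2^2$$
shows that $\hat v\mapsto v$ has a unique fixed point.

Let $\tilde v$ be another solution, possibly with a source $F\in L^1\cap L^2$. Put $w=v-\tilde v$ and suppose $w(0)^+\in L^1$. Let $\beta(0)=0$ and $\beta'(w)=\min(w^+/\delta,1)$. The difference of the fluxes is square integrable on $\{w>0\}$, so we may test with $\beta'(w)$. By (H2) and Young's inequality,
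$$\frac d{dt}\int\beta(w)\le\frac{L^2}{4\eps}\int_{\{0<w<\delta\}}\frac{w^2}\delta+\|F\|_1 .$$
The integrand on the right equals $2\beta(w)$, so Gronwall's lemma bounds $\|w^+(t)\|_1$ locally in time. It is also at most $w$, so its space-time integral tends to $0$ with $\delta$. Hence $\|w^+(t)\|_1\le\|w^+(0)\|_1+t\|F\|_1$.

This gives \eqref{contr}. Comparison with constants and with translates of $v$ gives the pointwise and $\TV$ bounds. Comparison with the stationary function $W$ gives
$$\|v(\tau)-v_0\|_1\le2\|W-v_0\|_1+C\tau\big(\|\nabla W\|_1+\|\nabla^2W\|_1\big).$$
Continuity in $L^1$ follows by contraction. The choice $h=\sqrt\tau$ yields \eqref{BV}.
\end{proof}

Uniqueness and the error estimate both come from the following comparison.

\begin{proposition}\label{doubling}
Let $u$ be any entropy solution. Let $v$ solve \eqref{visc} with $\TV(v_0)<\infty$ and $u_0-v_0\in L^1$. Then
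$$\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1+C_d\sqrt{\eps t}\,\TV(v_0).$$
\end{proposition}

\begin{proof}
Let $\beta\in C^2$ be even and convex, with $\beta(0)=0$, $\beta'=\sgn$ outside $(-\delta,\delta)$, and $\beta''\le C/\delta$. We evaluate $u,z$ at $(t,x)$ and $v,Z$ at $(t',y)$, and write
$$w=u-v,\qquad P=\nabla v(t',y),\qquad\zeta=A(v,P).$$
For fixed $(t',y)$, use \eqref{entropy} with $\eta(\xi)=\beta(\xi-v)$ and $p=P$. The lower limit of the integral may be moved to $v$, so
\begin{equation}\label{d1}
\partial_t\beta(w)-\dive_x\big(\beta'(w)(z-\zeta)-r\big)+\beta''(w)\big(z-A(u,P)\big)\cdot P\le0,
\end{equation}
where
$$r=\int_v^u\beta''(\xi-v)\big(A(\xi,P)-A(v,P)\big)\,d\xi,\qquad|r|\le C\min(\delta,|w|).$$
For fixed $(t,x)$, use \eqref{chain} with $\eta(\xi)=\beta(u-\xi)$, and subtract the identity $\dive_y(\beta'(w)z)+\beta''(w)z\cdot P=0$. This gives
\begin{equation}\label{d2}
\partial_{t'}\beta(w)-\dive_y\big(\beta'(w)(z-Z)\big)-\beta''(w)(z-Z)\cdot P=0 .
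\end{equation}
In the sum of \eqref{d1} and \eqref{d2}, the terms $\beta''(w)z\cdot P$ cancel. We insert $Z=\zeta+\eps P$ and drop $\eps\beta''(w)|P|^2\ge0$ to obtain
\begin{multline}\label{d3}
(\partial_t+\partial_{t'})\beta(w)-(\dive_x+\dive_y)\big(\beta'(w)(z-\zeta)\big)+\dive_xr+\eps\dive_y(\beta'(w)P)\\
\le\beta''(w)\big(A(u,P)-A(v,P)\big)\cdot P\le C|P|\,\mathbf 1_{\{0<|w|<\delta\}} .
\end{multline}

Test \eqref{d3} with $\theta(t)\varrho_\tau(t-t')\rho_h(x-y)\psi_R(x)$. Here $0\le\theta\in C_c^\infty(0,\infty)$, $\varrho_\tau$ is a mollifier in time, and $\psi_R$ is a cut-off tending to $1$, with $|\nabla\psi_R|\le C/R$. Since $u-v$ and $\nabla v$ are bounded in $L^1(\Omega)$ locally in time, $|w|$ and $|P|$ are integrable on $\Omega\times\Omega$ against $\rho_h(x-y)$ and $|\nabla\rho_h(x-y)|$. We take limits in the following order.

First let $R\to\infty$. The operator $\nabla_x+\nabla_y$ acts only on $\psi_R$, and $|\beta'(w)(z-\zeta)|\le C|w|/\delta$. So the second term of \eqref{d3} disappears. Next let $\delta\to0$. The term containing $r$ and the right side disappear by dominated convergence. The term containing $\eps$ is always bounded by $C_d\eps h^{-1}\TV(v_0)\int\theta$. Finally let $\tau\to0$, using continuity in $L^1$. We find that
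$$\Phi(t)=\iint|u(t,x)-v(t,y)|\,\rho_h(x-y)\,dx\,dy$$
satisfies $\Phi(t)\le\Phi(0)+C_d\,\eps t\,h^{-1}\TV(v_0)$. Since $\Phi(t)$ differs from $\|u(t)-v(t)\|_1$ by at most $h\TV(v_0)$, it remains to choose $h=\sqrt{\eps t}$.
\end{proof}

If $u,\tilde u$ are entropy solutions with the same datum, letting $\eps\to0$ gives $\|u(t)-\tilde u(t)\|_1\le2\|u_0-v_0\|_1$. Taking $v_0=\rho_h*u_0$ and $h\to0$, we conclude that \emph{entropy solutions are unique}.

\begin{proposition}\label{limit}
Let $v_0^\eps$ be bounded in $L^\infty$ and in total variation, with $v_0^\eps\to u_0$ in $L^1_{loc}$ as $\eps\to0$. Then the solutions $v^\eps$ of \eqref{visc} converge in $C([0,T];L^1_{loc})$, for all $T$, to an entropy solution with datum $u_0$.
\end{proposition}

\begin{proof}
By \eqref{BV}, along a subsequence $v^\eps\to u$ in $C([0,T];L^1_{loc})$ and $z^\eps:=A(v^\eps,\nabla v^\eps)\rightharpoonup z$ weakly-$*$ in $L^\infty$. The limit inherits \eqref{BV}, so $u-u_0\in C([0,\infty);L^1)$. By \eqref{chain}, the left side of \eqref{entropy} for the pair $(v^\eps,z^\eps)$ equals the expression \eqref{smooth} for $v^\eps$, plus $\eps\Delta\eta(v^\eps)-\eps\eta''(v^\eps)|\nabla v^\eps|^2$. It is therefore at most $\eps\Delta\eta(v^\eps)$. Since $z^\eps$ enters linearly, \eqref{entropy} holds in the limit. By uniqueness the whole family converges.
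\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thWP}]
For data with finite total variation, existence, the error estimate, \eqref{contr} and the $\TV$ bound follow from Lemma~\ref{lemvisc} and the two propositions. If two such data differ by an integrable function, the difference of the viscous fluxes is integrable, by (H1) and \eqref{BV}. Mass is then conserved for $\eps>0$, and in the limit by the error estimate.

For general $u_0\in\mathcal X$, the functions $S^t(\rho_h*u_0)-u_0$ form a Cauchy family in $L^1$, uniformly in $t$, and their fluxes are uniformly bounded. So \eqref{entropy}, \eqref{contr} and conservation of mass pass to the limit. The semigroup property follows from uniqueness.

It remains to identify $z$ when $\TV(u_0)<\infty$. Almost every $(t_0,x_0)$ is a Lebesgue point, for parabolic cylinders, of $u$, of $z$ and of the measure $D_xu$. Let $c,z_0,q$ be the corresponding values. On $\mathcal C=(-1,1)\times B_1$ set
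$$u_r(t,x)=\frac{u(t_0+r^2t,x_0+rx)-c_r}r,\qquad z_r(t,x)=z(t_0+r^2t,x_0+rx),$$
where $c_r$ is chosen so that $u_r$ has mean zero. As $r\to0$ we have $c_r\to c$, $z_r\to z_0$ in $L^1(\mathcal C)$, and $D_xu_r\to q$ in total variation. Take $\rho\in C_c^\infty(B_1)$ with integral $1$, and let $\gamma_r(t)=\int(u_r-q\cdot x)\rho\,dx$. Poincar\'e's inequality gives $u_r-q\cdot x-\gamma_r\to0$ in $L^1(\mathcal C)$. Moreover $\gamma_r'=-\int(z_r-z_0)\cdot\nabla\rho\to0$ in $L^1(-1,1)$. As the mean is zero, $u_r\to q\cdot x$ in $L^1(\mathcal C)$.

Let $\eta_1(\xi)=\sqrt{1+\xi^2}$. Inequality \eqref{entropy} for $\eta(\xi)=r^2\eta_1((\xi-c_r)/r)$ becomes, after rescaling, the same inequality for $u_r,z_r,\eta_1$ and the flux $A(c_r+r\xi,p)$. Its limit is
$$\eta_1''(q\cdot x)\,\big(z_0-A(c,p)\big)\cdot(q-p)\ge0 .$$
Taking $p=q-\lambda\theta$ with $\theta$ arbitrary and $\lambda\downarrow0$, we get $z_0=A(c,q)$.
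\end{proof}

\subsection{Dispersion near a constant state}

From now on $\Omega=\R\times\T^{d-1}$ and (H3) holds. We adapt Serre's quadratic argument \cite{Serre}. The nonlinear part of the diffusion is treated as a source, which is controlled by the energy dissipation.

\begin{proposition}\label{constants}
Let $K\subset J$ be a compact interval and $c\in K$. Let $w_0=w_0(x_1)$ be integrable, with finite total variation, $\int w_0=0$ and $c+w_0\in K$. Then $\|S^t(c+w_0)-c\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\Lambda(w_0)$ be the limit, which exists by contraction, and assume $m=\|w_0\|_1>0$. The solution $v=c+w$ of \eqref{visc} depends only on $t$ and $x=x_1$, and $\|w(t)\|_1\le m$. Put
$$\alpha(\xi,r)=A_1(\xi,re_1),\qquad E=\int w^2,\qquad D=\int\min(w_x^2,|w_x|).$$
By (H3) and monotonicity, $(\alpha(\xi,r)-\alpha(\xi,0))r\ge\kappa\min(r^2,|r|)$ for $\xi\in K$, with $\kappa>0$. The term $\alpha(v,0)v_x$ integrates to zero, so $E'\le-2\kappa D$.

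Splitting the line according to whether $|w_x|\le1$, we get
$$\|w\|_\infty^2\le\int|w\,w_x|\le\sqrt{ED}+\|w\|_\infty D,$$
whence $\|w\|_\infty^2\le2\sqrt{ED}+D^2$. Together with $E\le m\|w\|_\infty$, this gives the Nash type inequality
$$D\ge\min\Big(\frac{E^3}{16m^4},\frac E{2m}\Big).$$
Thus $E$ decays exponentially as long as $E^2>8m^3$. After a time $t_0$ independent of $\eps$, the first term is the smaller one, and we obtain the dispersion estimate
\begin{equation}\label{disp}
E(t)\le\frac{2m^2}{\sqrt{\kappa(t-t_0)}}\quad(t>t_0),\qquad\int_0^\infty D\le\frac{E(0)}{2\kappa}.
\end{equation}

Let $b=\partial_\xi\alpha(c,0)$ and $\mu=\partial_r\alpha(c,0)>0$. The equation reads
$$w_t-bw_x-(\mu+\eps)w_{xx}=\mathcal R_x,\qquad|\mathcal R|\le C\big(w^2+\min(w_x^2,|w_x|)\big).$$
The bound follows from Taylor's formula where $|w_x|\le1$, and from (H1) elsewhere; $C$ depends only on $A$ and $K$. Let $\Gamma_t$ be the kernel of $e^{\mu t\partial_x^2}$. By Duhamel's formula,
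$$\|w(t)\|_1\le\|\Gamma_t*w_0\|_1+C\int_0^t\frac{(E+D)(\tau)}{\sqrt{t-\tau}}\,d\tau .$$
The left side is nonincreasing, so averaging over $(0,T)$ gives
$$\|w(T)\|_1\le\frac1T\int_0^T\|\Gamma_t*w_0\|_1\,dt+\frac C{\sqrt T}\int_0^T(E+D).$$
We insert \eqref{disp}, let $\eps\to0$, and then let $T\to\infty$. As $\int w_0=0$, we have $\|\Gamma_t*w_0\|_1\to0$. Hence $\Lambda(w_0)\le C_0\|w_0\|_1^2$, with $C_0$ depending only on $A$ and $K$.

The function $S^t(c+w_0)-c$ satisfies the same hypotheses and has the same $\Lambda$. Letting $t\to\infty$ gives $\Lambda\le C_0\Lambda^2$, so either $\Lambda=0$ or $\Lambda\ge1/C_0$. The map $\theta\mapsto\Lambda(\theta w_0)$ is continuous on $[0,1]$ by contraction, and vanishes at $0$. Therefore $\Lambda(w_0)=0$.
\end{proof}

\subsection{An entropy adapted to the front}

We use the notation of Section~\ref{secfront} and put $\Omega_N=(-N,N)\times\T^{d-1}$. The following elementary inequality replaces uniform ellipticity. Its constant does not degenerate as $y\to0$, that is, at a subshock.

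\begin{lemma}\label{coercive}
Let $K\subset J$ be compact and $Y,\gamma>0$. There is $C$ such that, for $\xi\in K$, $0<y\le Y$ and $p\in\R^d$,
$$|yp-e_1|\le\gamma(1+|p|)+C\big(A(\xi,p)-A(\xi,e_1/y)\big)\cdot(yp-e_1).$$
\end{lemma}

\begin{proof}
The last term is nonnegative, so we may assume $q:=|yp-e_1|>\gamma(1+|p|)$. If both $|p|$ and $1/y$ were at least $2/\gamma$, we would have $q\le y|p|+1\le\gamma|p|$. So the segment from $e_1/y$ to $p$ has an endpoint of norm at most $2/\gamma$. Its direction is $\theta=(yp-e_1)/q$, and its length $q/y$ is at least $\lambda=\gamma/Y$. It thus contains a segment $[b,b+\lambda\theta]$ with $|b|\le2/\gamma+\lambda$. By monotonicity,
$$\big(A(\xi,p)-A(\xi,e_1/y)\big)\cdot\theta\ge\big(A(\xi,b+\lambda\theta)-A(\xi,b)\big)\cdot\theta .$$
By (H3) and compactness, the right side has a positive lower bound $1/C$. Multiplying by $Cq$ proves the lemma.
\end{proof}

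\begin{proposition}\label{phase}
Let $v$ solve \eqref{visc}, with $\TV(v_0)\le V$ and $U_\eps(x_1-R)\le v_0\le U_\eps(x_1+R)$. Define the local shift $\pi=X_\eps(v)-x_1$, so that $v=U_\eps(x_1+\pi)$. For all $N,\gamma>0$ there is $C_{N,\gamma}$, independent of $\eps$ and $T$, such that
$$\int_0^T\!\!\int_{\Omega_N}|\nabla\pi|\le\gamma T(2N+V)+C_{N,\gamma}.$$
\end{proposition}

\begin{proof}
The translates of $U_\eps$ are stationary solutions of \eqref{visc}, so $|\pi|\le R$ by comparison. Consider the entropy
$$H=\int_0^{\pi}\big(v-U_\eps(x_1+r)\big)\,dr=\int_{U_\eps(x_1)}^v\big(X_\eps(\xi)-x_1\big)\,d\xi .$$
It satisfies $0\le H\le R|v-U_\eps|$, so $\int_\Omega H\le2R^2|I|$. Locally in $x$, $v$ stays in a compact subset of $I$, and we may use \eqref{chain} with $\eta'=X_\eps$. Subtracting $x_1$ times the equation, we get
\begin{equation}\label{Heq}
\partial_tH-\dive(\pi Z)+Z\cdot\nabla\pi=0,\qquad\nabla\pi=y_\eps(v)\nabla v-e_1 .
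\end{equation}
Let $\bar Z(\xi)=A(\xi,P_\eps(\xi)e_1)+\eps P_\eps(\xi)e_1$ be the flux of the profile at the level $\xi$. Its first component vanishes. Therefore
$$\bar Z(v)\cdot\nabla\pi=\sum_{j\ge2}\partial_j\int_{\xi_0}^vy_\eps\bar Z_j\,d\xi$$
has zero integral over each cross-section $\T^{d-1}$. After integration we may thus replace $Z\cdot\nabla\pi$ by
$$\mathcal D=(Z-\bar Z(v))\cdot\nabla\pi\ge\big(A(v,\nabla v)-A(v,P_\eps(v)e_1)\big)\cdot\nabla\pi\ge0 .$$
Integrate \eqref{Heq} over $(0,T)\times\Omega$ against a cut-off $\psi(x_1/n)$. We have $|Z_1|\le g(v)+C|\nabla v|$. Here $g(v)\to0$ uniformly as $|x_1|\to\infty$, and $\|\nabla v\|_1\le V$. So the term containing $\psi'$ vanishes as $n\to\infty$, and
$$\int_0^T\!\!\int_\Omega\mathcal D\le2R^2|I| .$$
On $\Omega_N$ we have $|X(v)|\le|X_\eps(v)|\le N+R$. By Lemma~\ref{profiles}, $v$ lies there in a compact set $K\subset I$ independent of $\eps$, and $y_\eps(v)\le\max_Ky_1$. Lemma~\ref{coercive} gives $|\nabla\pi|\le\gamma(1+|\nabla v|)+C\mathcal D$ on $\Omega_N$, and we integrate this inequality.
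\end{proof}

\section{Stability of the fronts: proof of Theorem~\ref{thStab}}\label{secproof}

By Lemma~\ref{profiles} and Proposition~\ref{limit}, $U$ and its translates are stationary entropy solutions. Hence $e(t)$ is nonincreasing; call its limit $\ell(u_0)$. We have $\|U(\cdot+s)-U(\cdot+s')\|_1=|I|\,|s-s'|$. Contraction and conservation of mass then give
\begin{equation}\label{ell}
|\ell(u_0)-\ell(\tilde u_0)|\le2\|u_0-\tilde u_0\|_1,\qquad\ell(S^tu_0)=\ell(u_0).
\end{equation}
We show that $\ell=0$ successively (1) for data between two translates of $U$, (2) for data with values in $\bar I$, and (3) for general data. Step (4) proves the loss of continuity. We write $\med$ for the median of three numbers.

\medskip\noindent(1) Suppose that $\TV(u_0)<\infty$ and $U(x_1-R)\le u_0\le U(x_1+R)$. The data
$$v_0^\eps=\med\big(U_\eps(x_1-R),\,u_0,\,U_\eps(x_1+R)\big)$$
converge to $u_0$ a.e., and their total variation is at most $V=\TV(u_0)+2|I|$. By Proposition~\ref{limit}, $v^\eps\to u=S^tu_0$. On $\Omega_N$ all these functions take values in a fixed compact subset of $I$. So $X_\eps(v^\eps)-x_1$ converges in $C([0,T];L^1(\Omega_N))$ to $\pi:=X(u)-x_1$, and $|\pi|\le R$.

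Let $\pi_N(t)$ be the mean of $\pi(t)$ over $\Omega_N$. We combine Proposition~\ref{phase} with Poincar\'e's inequality on $\Omega_N$, and let $\eps\to0$:
$$\frac1T\int_0^T\|\pi(t)-\pi_N(t)\|_{L^1(\Omega_N)}\,dt\le C_N\Big(\gamma(2N+V)+\frac{C_{N,\gamma}}T\Big).$$
Since $\gamma$ is arbitrary, the left side tends to $0$ as $T\to\infty$. For each integer $N$ we can thus choose $t_N\ge N$ with $\|\pi(t_N)-\pi_N(t_N)\|_{L^1(\Omega_N)}\le1/N$. Along a subsequence, $\pi_N(t_N)\to s'\in[-R,R]$ and
$$X(u(t_N,x))\to x_1+s'\qquad\text{for a.e. }x\in\Omega .$$
The discontinuities of $U$ are countable, so Lemma~\ref{profiles}(iii) gives $u(t_N)\to U(\cdot+s')$ a.e. By comparison, the difference is dominated by the integrable function $U(\cdot+R)-U(\cdot-R)$. The convergence therefore holds in $L^1(\Omega)$. Conservation of mass forces $s'=s$, and so $\ell(u_0)=0$.

\medskip\noindent(2) Suppose that $u_-\le u_0\le u_+$. As $R\to\infty$, the functions $\med(U(\cdot-R),u_0,U(\cdot+R))$ tend to $u_0$ pointwise, with an error at most $|u_0-U|$. So they tend to $u_0$ in the $L^1$ distance. The median is $1$-Lipschitz in each argument. Hence $u_0$ is also an $L^1$ limit of functions
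$$\med\big(U(\cdot-R),\,U+\varphi,\,U(\cdot+R)\big),\qquad\varphi\in C_c^\infty(\Omega).$$
Step (1) applies to them, and \eqref{ell} gives $\ell(u_0)=0$.

\medskip\noindent(3) Let $u_0$ take its values in a compact interval $K$ with $\bar I\subset K\subset J$. By \eqref{ell} we may assume that $u_0=U$ outside some $\Omega_N$. Since $U(-N)<u_+$, there is $N'\ge N$ such that
$$w_0=(\max K-u_+)\,\mathbf 1_{(-N,N)}-\big(u_+-U(-N)\big)\,\mathbf 1_{(-N',-N)}$$
has zero integral. We have $u_0\le u_++w_0(x_1)$, and $u_++w_0\in K$. Comparison and Proposition~\ref{constants} give
$$\|(S^tu_0-u_+)^+\|_1\le\|S^t(u_++w_0)-u_+\|_1\to0 .$$
In the same way, using $U(N)>u_-$, we get $\|(u_--S^tu_0)^+\|_1\to0$. Step (2) applies to $\med(u_-,S^tu_0,u_+)$. By \eqref{ell},
$$\ell(u_0)=\ell(S^tu_0)\le2\,\|S^tu_0-\med(u_-,S^tu_0,u_+)\|_1\to0 .$$
This proves (i).

\medskip\noindent(4) Let $d=1$. After a translation, $s=0$. The function $\alpha_\infty(\xi)=\sup_rA(\xi,r)=a(\xi)-g(\xi)$ is continuous by (H1), and positive at $u_\pm$ by (H3). So there is $\xi_*\in I$ with $\alpha_\infty(\xi_*)=-\omega$. Set
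$$\Psi(t,x)=\int_{-\infty}^x(u(t)-U)+\int_0^x(U-\xi_*).$$
Then $\partial_x\Psi=u-\xi_*$, and $\Psi\to+\infty$ as $|x|\to\infty$. We claim that
\begin{equation}\label{Psi}
\partial_t\Psi\le\alpha_\infty(u)\qquad\text{in }\mathcal D'.
\end{equation}
Suppose first that $\TV(u_0)<\infty$. Then $z=A(u,u_x)$, and $\partial_t\Psi-z$ does not depend on $x$. Integrate it over a time interval and average over $-2n<x<-n$. Both contributions tend to $0$ as $n\to\infty$, because $u-U\in L^1$ and $|z|\le C(|u-u_-|+|u_x|)$. Hence $\partial_t\Psi=z\le\alpha_\infty(u)$. The general case follows by $L^1$ approximation of $u_0$.

Assume now that $u$ is continuous on $[t_1,t_2]\times\R$. Then \eqref{Psi} can be integrated in time at every fixed $x$. The function $\phi(t)=\min_x\Psi(t,x)$ satisfies $|\phi(t)-\phi(t')|\le\|u(t)-u(t')\|_1$, so it is continuous. If $t\in[t_1,t_2)$ and the minimum is attained at $x$, then $u(t,x)=\xi_*$. As $\tau\downarrow0$ we get
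$$\phi(t+\tau)-\phi(t)\le\int_t^{t+\tau}\alpha_\infty(u(t',x))\,dt'=-\omega\tau+o(\tau).$$
It follows that
$$\omega(t_2-t_1)\le\phi(t_1)-\phi(t_2)\le\|u(t_1)-u(t_2)\|_1\le2e(t_1),$$
which is (ii). \qed

\section{Perspectives}\label{secpersp}

Theorem~\ref{thStab} covers the line and perturbations which are periodic along the front. It does not cover localized perturbations of a planar front in $\R^d$, $d\ge2$. There the front does not belong to $\mathcal X$, and the limit $R\to\infty$ in Proposition~\ref{doubling} would need a new argument. The same limit is the obstacle to uniqueness for arbitrary bounded data. Convergence in $L^1(\R^d)$ would also require a description of how mass spreads along the front.

We have not obtained a rate of convergence. For data between two translates of a non-sonic front, a rate might follow from a quantitative form of Lemma~\ref{coercive}. The delicate levels are those where $g=a$, at the edges of a subshock, because the dissipation $\mathcal D$ degenerates there.

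\end{document}
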